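# Efficient Nonlinear Difference-in-Differences and Event Study Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the semiparametric efficiency bound for the changes-in-changes (CiC) model in short panels with any number of periods and cohorts, covariates, and staggered or non-absorbing treatments. The model imposes a continuum of nonlinear overidentifying restrictions. We characterize its tangent space without smoothness conditions and obtain the efficient influence function in closed operator form. The bound reveals a source of information absent under parallel trends: differences *among* comparison cohorts locate the time trend. We give a necessary and sufficient condition under which this information removes the comparison group's sampling noise entirely, so that the bound equals that of an oracle who knows the trend. The optimally weighted combination of two-by-two CiC estimators can be arbitrarily inefficient. A cross-fitted regression on placebo statistics attains the bound. Without covariates, it does so with no smoothness assumptions.

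## 1 Introduction

The parallel trends assumption behind Difference-in-Differences (DiD) generally cannot hold for both an outcome and its logarithm (Roth and Sant'Anna, 2023). The changes-in-changes model of Athey and Imbens (2006) removes this dependence on scale. It lets time act through an unknown monotone map, and it identifies the whole counterfactual distribution. Chen, Sant'Anna and Xie (2025, henceforth CSX) show how to use many periods and cohorts efficiently under parallel trends. The corresponding problem for CiC is the first of the open questions in their conclusion.

Three obstacles stand in the way. First, each additional untreated cohort-period cell imposes a continuum of restrictions, so there is no finite list of estimators to weight. Second, the unknown trend enters as the *argument* of unknown distribution functions. The information in the data therefore depends on their smoothness, which the model leaves open. Third, the model restricts the marginal distributions of a panel but not its serial dependence. One must show which perturbations of the marginals can be carried by a joint distribution.

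In this paper, we resolve all three. We (a) lift perturbations of the cell distributions to perturbations of the panel, in any DiD model; (b) derive the CiC tangent space, efficient influence function (EIF) and bound; (c) determine exactly when estimating the trend costs nothing; and (d) construct efficient estimators.

The bound is the sum of a known-trend variance and a trend-estimation variance. The information about a perturbation $b$ of the trend is equivalent to
$$\int_0^1\{b'(u)^2+I(u)\,b(u)^2\}\,du .$$
Here $I(u)$ is the Fisher information that a comparison unit's *cohort label* carries about its outcome rank $u$. The usual CiC estimator, with a pooled comparison group, uses only the first term. The second term is new. If the cohort composition of the comparison group changes at some rank, that change is a landmark, and its position in each period reveals the trend there. With two smooth comparison cohorts, this can halve the trend-estimation variance. When $I$ is nowhere locally integrable, that variance is zero.

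Section 2 sets up the model, Section 3 derives the bound, and Section 4 gives the estimators. Section 5 concludes. All proofs are in Appendix A.

**Related Literature:** Athey and Imbens (2006, Section 6) handle many groups and periods by combining two-by-two mean estimators through minimum distance. Melly and Santangelo (2015) add covariates. Sun and Tchetgen Tchetgen (2025) derive the EIF and a debiased estimator in the just-identified design with two groups and two periods. Their influence function is our starting point (2.3). Chhor et al. (2026) study the two-by-two estimator with unbounded outcomes, which we do not cover. To our knowledge, no efficiency bound was available for the overidentified CiC model.

We borrow several ideas. The link between overidentification and efficiency gains is developed by Chen and Santos (2018). Bickel, Ritov and Wellner (1991) and Peng and Schick (2005) treat known and equal marginals, and the latter use least squares on a growing basis, as we do. Sturm–Liouville equations arise in efficiency calculations for transformation and copula models (Bickel et al., 1993; Klaassen and Wellner, 1997). One step in the proof of Theorem 3.1 adapts the rounding of transport plans in Altschuler, Weed and Rigollet (2017). We use cross-fitting as in Schick (1986) and Chernozhukov et al. (2018).

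## 2 Framework, parameters, and restrictions

There are $T$ periods, with $T$ fixed. Each unit has covariates $X\in\mathbb R^d$ and belongs to a cohort $G$ in a finite set $\mathcal G$. Units in a cohort share a treatment path, and several cohorts may have the same path. Write $S=(X,G)$, $G_g=1\{G=g\}$ and $\pi_g=\mathbb E G_g$. The observed outcome $Y_t$ and the untreated potential outcome $Y_t(\infty)$ lie in a compact interval $\mathcal Y$.

For each $t$, a known nonempty set $\mathcal C_t\subseteq\mathcal G$ lists the cohorts whose untreated outcome is observed. We call it the *pool* and put $C_t=1\{G\in\mathcal C_t\}$. A cell $(g,t)$ is *untreated* if $g\in\mathcal C_t$. Outcomes in other cells are unrestricted, and missing ones can be coded as a constant. The design is *staggered* if $\mathcal C_1\supseteq\dots\supseteq\mathcal C_T$. Non-nested pools allow treatments that switch off, with carryover of known length.

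**Assumption S (Sampling).** We observe $n$ independent copies of $(Y_1,\dots,Y_T,X,G)\sim P$, and $P(G=g\mid X)>0$ a.s. for all $g$.

**Assumption NA (No anticipation).** $\mathcal C_1=\mathcal G$, and $Y_t=Y_t(\infty)$ whenever $C_t=1$.

### 2.1 Causal parameters

For $g\notin\mathcal C_t$, let
$$ATT(g,t)=\mathbb E[Y_t-Y_t(\infty)\mid G=g].$$
When cohorts are labeled by adoption date, the event study parameter $ES(e)$ is the average of $ATT(g,g+e)$ over the cohorts with $g+e\le T$, with weights proportional to $\pi_g$.

### 2.2 Changes-in-changes and its observable content

**Assumption CiC.** For each $t\ge2$ there is a Borel function $\gamma_t(y,x)\in\mathcal Y$, nondecreasing in $y$, such that $Y_t(\infty)$ and $\gamma_t(Y_1,X)$ have the same distribution given $S$. In untreated cells, the distribution of $Y_t$ given $S$ has no atoms.

The first part holds if $Y_t(\infty)=h_t(\eta_t,X)$, where $h_t$ is strictly increasing in $\eta_t$ and the law of $\eta_t$ given $S$ does not depend on $t$. Let $\mathcal P$ be the set of observed distributions compatible with Assumptions S, NA and CiC.

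Let $F_t(\cdot\mid x)$ and $F_t^0(\cdot\mid x)$ be the distribution functions of $Y_t$ and $Y_1$ given $X=x$ and $C_t=1$. Let $Q_t(u\mid x)=\inf\{y\in\mathcal Y:F_t(y\mid x)\ge u\}$. Define a unit's current and baseline ranks in the period-$t$ pool by
$$U_t=F_t(Y_t\mid X),\qquad U_t^0=F_t^0(Y_1\mid X).$$

**Lemma 2.1 (Observational equivalence).** *A distribution satisfying Assumption S, with atomless untreated cells, belongs to $\mathcal P$ if and only if, for every $t\ge2$,*
$$U_t \text{ and } U_t^0 \text{ have the same distribution given } S \text{ on } \{C_t=1\}.\tag{2.1}$$
*In that case $\gamma_t=Q_t\circ F_t^0$ is a valid trend, and every valid trend satisfies $F_t\circ\gamma_t=F_t^0$.*

From now on $\gamma_t=Q_t\circ F^0_t$. For $c\in\mathcal C_t$, define the *share curve*
$$q_{c,t}(u,x)=P(G=c\mid U_t^0=u,\ X=x,\ C_t=1).$$
For a bounded Borel weight $w$, define the *placebo moment*
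$$Z_{c,t}(w)=C_t\int_{U_t^0}^{U_t}w(u,X)\{G_c-q_{c,t}(u,X)\}\,du.\tag{2.2}$$
It compares actual with expected cohort membership over the ranks that a unit has crossed. By (2.1) it has mean zero. Let $\mathcal N$ be the closed linear span in $L^2(P)$ of all placebo moments.

The next assumption concerns one target $(g,t)$. It is not needed for the tangent space.

**Assumption O (Overlap and support).** For some $M<\infty$, $P(G=g\mid Y_1,X)\le M\,P(C_t=1\mid Y_1,X)$ a.s. Moreover, $F_t(\cdot\mid x)$ is supported on an interval, on which it has a density of at least $1/M$.

Under Assumption O, $\theta:=ATT(g,t)=\mathbb E[Y_t-\gamma_t(Y_1,X)\mid G=g]$. On the pool, $Y_1$ is a.s. a function of $(\gamma_t(Y_1,X),X)$. The odds of cohort $g$ against the pool, given $(Y_1,X)$, can therefore be written as $\nu(\gamma_t(Y_1,X),X)$ with $0\le\nu\le M$. Put
$$\psi=\frac1{\pi_g}\Big[\int_{\gamma_t(Y_1,X)}^{Y_t}\{G_g-C_t\,\nu(y,X)\}\,dy-G_g\theta\Big].\tag{2.3}$$
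This is the two-by-two influence function, with the pool as comparison group.

## 3 Semiparametric efficiency bound for CiC

A *path* with *score* $\sigma$ is a family $P_\epsilon$, $\epsilon\downarrow0$, satisfying $\int(\sqrt{dP_\epsilon}-\sqrt{dP}-\frac\epsilon2\sigma\sqrt{dP})^2=o(\epsilon^2)$. The *tangent set* consists of the scores of all paths in $\mathcal P$. A mean-zero $\psi$ is a *gradient* of $\theta$ if $\theta_\epsilon-\theta=\epsilon\,\mathbb E[\psi\sigma]+o(\epsilon)$ along every such path.

When the tangent set is a closed linear space, the EIF is the projection of any gradient onto it. Its variance bounds the asymptotic variance of every regular estimator from below. An estimator that is asymptotically linear with the EIF is regular and attains this bound (van der Vaart, 1998, Section 25.3).

### 3.1 From cells to panels

Let $\mathcal H_t$ be the space of square-integrable $f(Y_t,S)$ that vanish when $C_t=0$ and have $\mathbb E[f\mid S]=0$.

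**Assumption ND (Nondegenerate dependence).** For some $\kappa>0$, $\mathbb E(\sum_tf_t)^2\ge\kappa\sum_t\mathbb Ef_t^2$ for all $f_t\in\mathcal H_t$.

This replaces the invertibility of the covariance matrix in CSX. It holds if the conditional joint law of the untreated outcomes is at least $\kappa$ times the product of its marginals. It does not require a joint density.

**Theorem 3.1.** *Let Assumption ND hold, let $\sigma\in L^2(P)$ have mean zero, and put*
$$m_t=C_t\{\mathbb E[\sigma\mid Y_t,S]-\mathbb E[\sigma\mid S]\}.$$
*For each $t$, let $\mu_t^\epsilon(\cdot\mid S)$ be a path of conditional laws for $Y_t$ on $\{C_t=1\}$ that has score $m_t$ when the law of $S$ is held fixed. Then there is a path $P_\epsilon$ with score $\sigma$ whose conditional laws in the untreated cells are exactly $\mu_t^\epsilon$. The law of $S$ under $P_\epsilon$ is equivalent to its law under $P$.*

Theorem 3.1 does not use Assumption CiC. It applies to any identifying assumption on the distributions of the untreated cells, including parallel trends in means or in distribution functions. A score that is admissible cell by cell is admissible for the panel.

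### 3.2 The tangent space and the efficient influence function

We need three objects. Primes denote derivatives in $u$.

*Changes.* Let $\mathcal D_t$ be the space of functions $\phi(u,c,x)$, $c\in\mathcal C_t$, with $C_t\phi(U_t^0,G,X)\in\mathcal H_1$, equipped with the norm of that variable. On $\mathcal D=\bigoplus_{t\ge2}\mathcal D_t$ define
$$L\phi=\sum_{t\ge2}C_t\{\phi_t(U_t,G,X)-\phi_t(U_t^0,G,X)\},\qquad \Omega=L^*L .$$
The adjoint is
$$(L^*\sigma)_t(u,c,x)=\mathbb E[\sigma\mid U_t=u,G=c,X=x]-\mathbb E[\sigma\mid U_t^0=u,G=c,X=x].$$
Thus $\Omega$ is the covariance operator of changes in transformed outcomes. Assumption ND gives $\Omega\ge\kappa$.

*Label information.* Let $O_t(x)$ be the union of the open intervals in $(0,1)$ on which every $\sqrt{q_{c,t}(\cdot,x)}$ has a square-integrable weak derivative. This set may be empty. On it, put
$$I_t=\sum_{c\in\mathcal C_t}(q_{c,t}')^2/q_{c,t},\qquad 0/0=0 .$$

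*Trend directions.* Let $\mathcal B_t$ consist of the functions $b(u,x)$ that are absolutely continuous in $u\in[0,1]$, vanish outside $O_t(x)$, and satisfy
$$\|b\|^2=\mathbb E\Big[C_t\int_0^1(b'^2+I_tb^2)\,du\Big]<\infty .$$
Define $A$ from $\mathcal B=\bigoplus_{t\ge2}\mathcal B_t$ to $\mathcal D$ by
$$(Ab)_t(u,c,x)=b_t'+b_t\,q_{c,t}'/q_{c,t},$$
where the last term is zero if $b_t=0$. Lemma A.1 shows that $A$ is an isometry with closed range. Hence the information operator $\mathcal I=A^*\Omega^{-1}A$ is boundedly invertible.

**Theorem 3.2.** *Let Assumptions S, NA, CiC and ND hold.*

*(a) The tangent set of $\mathcal P$ at $P$ is*
$$\{\sigma:\mathbb E\sigma=0,\ \sigma\perp\mathcal N\}=\{\sigma:\mathbb E\sigma=0,\ L^*\sigma\in A\mathcal B\}.$$

*(b) Under Assumption O, $\psi$ is a gradient of $ATT(g,t)$. Put $\psi_{or}=\psi-L\Omega^{-1}L^*\psi$ and $e=A^*\Omega^{-1}L^*\psi$. With $\Pi$ denoting orthogonal projection, the EIF and the bound are*
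$$\mathbb{EIF}=\psi-\Pi(\psi\mid\mathcal N)=\psi_{or}+L\Omega^{-1}A\,\mathcal I^{-1}e,\qquad V_{\rm eff}=V_{or}+\langle e,\mathcal I^{-1}e\rangle,\tag{3.1}$$
*where $V_{or}=\mathbb E\psi_{or}^2$.*

*(c) The function $\psi_{or}$ vanishes outside cohort $g$. It is the EIF in the submodel where $\gamma_2,\dots,\gamma_T$ are known.*

Formula (3.1) is generalized least squares in function space. The operator $\Omega$ plays the role of the covariance matrix in CSX, and $A$ plays the role of their vector of ones. Functions of $G$ are scores, so the delta method gives the EIF of $ES(e)$:
$$\frac{\sum_g\big[\pi_g\,\mathbb{EIF}_{g,g+e}+G_g\{ATT(g,g+e)-ES(e)\}\big]}{\sum_g\pi_g},$$
where both sums run over $g+e\le T$.

**Remark 3.1 (Degenerate dependence).** If Assumption ND fails, we still define $\mathbb{EIF}=\psi-\Pi(\psi\mid\mathcal N)$ and let $V_{\rm eff}$ be its variance. Mix $P$, with weight $\delta$, with the law that has the same cells and conditionally independent outcomes. The mixture satisfies Assumption ND and has the same $\psi$ and placebo moments. Its bound is at least $(1-\delta)V_{\rm eff}$. Since finite combinations of placebo moments are bounded, its bound tends to $V_{\rm eff}$ as $\delta\to0$.

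### 3.3 When the trend is free

By Theorem 3.2(c), $V_{\rm eff}-V_{or}$ is the price of not knowing the trend. The next result says exactly when this price is zero.

**Theorem 3.3.** *Let the design be staggered, and let Assumptions S, NA, CiC, ND and O hold. Then*
$$V_{\rm eff}=V_{or}\quad\Longleftrightarrow\quad P\big(G=g,\ U_t^0\in O_t(X)\big)=0 .$$

With one comparison cohort, the share curve is constant and the price is positive. With two, the price is zero if the share curve has jumps on a dense set, or is the logistic transform of a Brownian path. The ATT can then be estimated, to first order, as if the comparison group were infinitely large. The same mechanism works, in part, for smooth distributions.

**Corollary 3.1.** *Let Assumptions S, NA, CiC and O hold with $T=2$ and no covariates. Suppose each comparison unit keeps its rank with probability $\rho<1$ and otherwise redraws it from its cohort's distribution. Let $f$ be the density of $U_2^0$ in cohort $g$, and let $\pi_C=\mathbb EC_2$. Then*
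$$V_{\rm eff}=\frac{\operatorname{Var}(Y_2-\gamma_2(Y_1)\mid G=g)}{\pi_g}+\frac{2(1-\rho)}{\pi_C}\,\mathcal E,$$
$$\mathcal E=\sup_{b\in\mathcal B_2}\int_0^1\big(2fQ_2'\,b-b'^2-I_2b^2\big)\,du .$$
*The pooled CiC estimator has the same variance formula with $I_2=0$ and $O_2=(0,1)$. The variance of the optimal combination of two-by-two estimators, divided by $V_{\rm eff}$, is unbounded over distributions whose cell densities are smooth and bounded away from zero on their supports.*

The maximizer solves $-b''+I_2b=fQ_2'$ on $O_2$, with zero boundary values. For example, take $f=Q_2'=1$ and two comparison cohorts with shares $\sin^2(\omega u/2)$ and $\cos^2(\omega u/2)$. Then $I_2=\omega^2$ and
$$\mathcal E=\omega^{-2}\{1-(2/\omega)\tanh(\omega/2)\}.$$
At $\omega=\pi$, one cohort gradually replaces the other as the rank rises. In that case $\mathcal E\approx0.042$, against $1/12\approx0.083$ for the pooled estimator.

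## 4 Efficient estimation and inference

Estimating (3.1) directly would require derivatives of share curves that may have none. We estimate the projection on $\mathcal N$ instead.

List as $Z_1,Z_2,\dots$ the placebo moments (2.2) for all untreated cells after period 1 and all weights
$$\cos(\pi ku)\cos(\zeta'x),\quad \cos(\pi ku)\sin(\zeta'x),\qquad k\in\{0,1,\dots\},\ \zeta\in\mathbb Q^d .$$
Order them so that the $j$th has $k\le j$. Let $Z=(Z_1,\dots,Z_K)'$, where $K=K_n$.

Split the sample into halves $h=1,2$, with sample means $\mathbb E_h$. Using half $h$ alone, estimate $F_s,F_s^0,q_{c,s},\gamma_t$ and $\nu$. Plug them into (2.2) and (2.3), with $\mathbb E_hG_g$ in place of $\pi_g$, to get $\hat Z$ and $\hat\psi$. The value of $\theta$ used in $\hat\psi$ is the solution $\tilde\theta_h$ of $\mathbb E_h\hat\psi=0$. Then compute
$$\hat\beta_h\in\arg\min_{|\beta|_1\le K}\mathbb E_h(\hat\psi-\beta'\hat Z)^2,\qquad \widehat{ATT}(g,t)=\frac12\sum_{h=1}^2\big(\tilde\theta_h-\hat\beta_{3-h}'\,\mathbb E_h\hat Z\big),$$
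and $\hat V=\frac12\sum_h\mathbb E_h(\hat\psi-\hat\beta_{3-h}'\hat Z)^2$.

With covariates, we cross-fit the first stage: each half is split in two, and estimates from one part are evaluated on the other.

**Assumption R (First stage).** The estimates $\hat F_s,\hat F_s^0,\hat q_{c,s}$ take values in $[0,1]$, $\hat\gamma_t$ takes values in $\mathcal Y$, and $\hat\nu$ is bounded by a constant. Both $\hat q_{c,s}$ and $\hat\nu$ are $\ell_n$-Lipschitz in their first argument, where $\ell_n\ge1$. The $L^2(P)$ errors on the relevant pool are $O_p(a_n)$ for $\hat U_s$, $\hat U_s^0$ and $\hat\gamma_t(Y_1,X)$. They are $O_p(r_n)$ for $\hat q_{c,s}(U_s,X)$ and $\hat\nu(Y_t,X)$. Finally,
$$K^2\{a_n+r_n+\sqrt n\,a_n(r_n+\ell_na_n)\}\to0 .$$

Some $K\to\infty$ meets this condition whenever the term in braces tends to zero, which is the familiar product-rate requirement. If that term vanishes at any polynomial rate, $K\asymp\log n$ works.

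**Theorem 4.1.** *Let Assumptions S, NA, CiC, O and R hold, with $K\to\infty$ and $K^6/n\to0$. Then*
$$\sqrt n\{\widehat{ATT}(g,t)-ATT(g,t)\}=\frac1{\sqrt n}\sum_{i=1}^n\mathbb{EIF}_i+o_p(1)\ \overset{d}{\to}\ N(0,V_{\rm eff}),$$
*and $\hat V\to V_{\rm eff}$ in probability. Under Assumption ND the estimator is semiparametrically efficient, and so is the plug-in estimator of $ES(e)$.*

**Remark 4.1 (Other parameters).** The adjustment uses only that $\psi$ is a bounded gradient. Consider any regular, asymptotically linear estimator of a distributional or quantile effect whose influence function is bounded and consistently estimable in mean square. By Theorem 3.2(a) and Lemma A.3, the same adjustment makes it efficient.

### 4.1 Estimation without covariates

Without covariates, no rate or smoothness condition is needed. Within each half, we use the following estimates.

- The functions $\hat F_s$ and $\hat F_s^0$ are the empirical distribution functions of the pool. We set $\hat\gamma_t=\hat Q_t\circ\hat F_t^0$, where $\hat Q_t(0)$ is the smallest pool outcome.
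- With $N$ units in the pool, $\hat q_{c,s}(u)$ indicates whether the unit with the $\lceil Nu\rceil$th smallest baseline outcome belongs to cohort $c$.
- We set $\hat\nu=\hat r\circ\hat F_t$, where $\hat r$ is a histogram on $K$ equal bins of $[0,1]$. Its value on a bin is $K/N$ times the number of cohort-$g$ units with $\hat U_t^0$ in that bin.

Then $\tilde\theta_h$ is the ordinary pooled CiC estimator, and each $\mathbb E_h\hat Z_j$ is a difference of two linear rank statistics.

**Theorem 4.2.** *Without covariates, fix any sequence $K\to\infty$ with $K^6/n\to0$. The conclusions of Theorem 4.1 hold for this estimator at every distribution satisfying Assumptions S, NA, CiC and O.*

One estimator therefore covers smooth and rough share curves. Under the conditions of Theorem 3.3, it attains the known-trend variance whenever that variance is attainable.

## 5 Conclusion

The multi-period CiC model contains more information than two-by-two comparisons of means can recover. Placebo rank statistics capture all of it. When comparison cohorts differ from one another, pooling them discards information about the trend, and this information can eliminate the cost of estimating the trend.

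Our guarantees are asymptotic, at each distribution and along local alternatives. They are not uniform over $\mathcal P$, and the gains from rough share curves may require large samples. We report no simulations. Discrete or unbounded outcomes and repeated cross-sections remain open.

## Appendix A: Proofs

We fix Borel versions of all conditional objects, chosen so that their stated properties hold for every $x$. We often suppress $x$ and the period index. Let $H(P',P)=\{\int(\sqrt{dP'}-\sqrt{dP})^2\}^{1/2}$.

**Proof of Lemma 2.1.** For a valid trend $\gamma$,
$$\{\gamma(Y_1)<\gamma(y)\}\subseteq\{Y_1\le y\}\subseteq\{\gamma(Y_1)\le\gamma(y)\}.$$
Given $X$ and $C_t=1$, the variable $\gamma(Y_1)$ has the atomless law $F_t$. The two outer events thus have probability $F_t(\gamma(y))$. Hence $F_t\circ\gamma=F_t^0$, and (2.1) follows.

Conversely, $Y_t=Q_t(U_t)$ a.s. on the pool. By (2.1), $Y_t$ has the law of $Q_t(U_t^0)$ given $S$. Define $Y_t(\infty)=Q_t(U_t^0)$ outside the pool. ∎

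**Proof of Theorem 3.1.** Sums and products run over the untreated periods of the unit's cohort. Let $\mu_t$ be the true cell law, and let $\|\cdot\|_1$ be the total variation norm of a kernel, averaged over $S$. We use the fact that
$$f_\epsilon\text{ converges in }L^2\ \Longrightarrow\ \mathbb E[f_\epsilon^21\{|f_\epsilon|>1/\epsilon\}]\to0.\tag{A.1}$$

*Step 1: linearizing the cells.* By the definition of a path, $\mu_t^\epsilon$ is $(1+\epsilon r_\epsilon/2)^2\mu_t$ plus a singular part of average mass $o(\epsilon^2)$, where $r_\epsilon\to m_t$ in $L^2$. Put $d=(r_\epsilon+\epsilon r_\epsilon^2/4)1\{|r_\epsilon|\le1/\epsilon\}$. By uniform integrability of $r_\epsilon^2$, $d\to m_t$ in $L^2$. By (A.1), $\|\mu_t^\epsilon-(1+\epsilon d)\mu_t\|_1=o(\epsilon^2)$.

Comparing total masses gives $\epsilon\,\mathbb E|\mathbb E[d\mid S]|=o(\epsilon^2)$. So $d_t^\epsilon=d-\mathbb E[d\mid S]\in\mathcal H_t$ satisfies
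$$d_t^\epsilon\to m_t,\qquad\|\mu_t^\epsilon-(1+\epsilon d_t^\epsilon)\mu_t\|_1=o(\epsilon^2).$$

*Step 2: an approximate joint law.* Let $\Sigma:\bigoplus_t\mathcal H_t\to L^2(P)$ be the sum map. Then $\Sigma^*\sigma=m$, and $\Sigma^*\Sigma\ge\kappa$. Put $\sigma_0=\mathbb E[\sigma\mid S]$ and
$$\sigma_\epsilon=\sigma-\sigma_0+\Sigma(\Sigma^*\Sigma)^{-1}(d^\epsilon-m).$$
Then $\sigma_\epsilon\to\sigma-\sigma_0$, $\mathbb E[\sigma_\epsilon\mid S]=0$ and $\Sigma^*\sigma_\epsilon=d^\epsilon$. The signed kernel $(1+\epsilon\sigma_\epsilon)P(\cdot\mid S)$ therefore has marginals $(1+\epsilon d_t^\epsilon)\mu_t$. Its negative part has average mass $o(\epsilon^2)$ by (A.1). Its positive part $\eta$ thus has marginals $\eta_t$ with $\|\eta_t-\mu_t^\epsilon\|_1=o(\epsilon^2)$.

*Step 3: making the marginals exact.* Let $k_t=d(\eta_t\wedge\mu_t^\epsilon)/d\eta_t$ and $\tilde\eta=(\prod_tk_t)\eta$. Then $\tilde\eta_t\le\mu_t^\epsilon$. Since $1-\prod_t k_t\le\sum_t(1-k_t)$, we also have $\|\eta-\tilde\eta\|_1=o(\epsilon^2)$.

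The deficits $\mu_t^\epsilon-\tilde\eta_t$ have a common mass $\delta(S)$, and $\mathbb E\delta=o(\epsilon^2)$. Add to $\tilde\eta$ the product of the normalized deficits, times $\delta$, fixing the other outcomes at a point of $\mathcal Y$. The result is a probability kernel with marginals $\mu_t^\epsilon$, within $o(\epsilon^2)$ of $\eta$ in $\|\cdot\|_1$.

*Step 4: the score.* Squared Hellinger distance is at most the total variation norm, so this kernel is within $o(\epsilon)$ of $\eta$ in Hellinger distance. Because $|\sqrt{(1+z)_+}-1|\le|z|$, uniform integrability gives
$$\epsilon^{-1}\{\sqrt{(1+\epsilon\sigma_\epsilon)_+}-1\}\to(\sigma-\sigma_0)/2\quad\text{in }L^2.$$
The kernel therefore has score $\sigma-\sigma_0$. Finally, tilt the law of $S$ by the bounded positive density proportional to $2/(1+e^{-2\epsilon\sigma_0})$. This adds $\sigma_0$ to the score. ∎

The next lemma linearizes the model without assuming smoothness. For $d\in\mathcal D_t$, write $d_c=d(\cdot,c,x)$ and
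$$D_c(u)=\int_0^u d_c\,q_c\,dv .$$
Note that $D_c(0)=D_c(1)=0$.

**Lemma A.1.** *The map $A$ is an isometry. A function $d\in\mathcal D_t$ lies in $A\mathcal B_t$ if and only if $D_c=q_c\sum_{c'}D_{c'}$ a.e. for all $c\in\mathcal C_t$. In that case $d=Ab$ with $b=\sum_cD_c$. The range of $A$ is closed.*

**Proof.** Since $\sum_cq_c=1$ and $\sum_cq_c'=0$, we have $\sum_cq_c(Ab)_c^2=b'^2+Ib^2$. This is the isometry.

For $b\in\mathcal B_t$, let $b^{(k)}=\operatorname{sign}(b)(|b|-1/k)_+$. This function has compact support in $O_t(x)$, so $q_cb^{(k)}=\int_0^uq_c(Ab^{(k)})_c\,dv$. By dominated convergence, $b^{(k)}\to b$ in norm. Hence $d=Ab$ lies in $\mathcal D_t$ and has $D_c=q_cb$.

Conversely, suppose $D_c=q_cb$ with $b=\sum_cD_c$. Then $b'^2\le\sum_cq_cd_c^2$. On the open set $\{b\ne0\}$, the function $q_c=D_c/b$ has a locally absolutely continuous version, and $bq_c'=q_c(d_c-b')$. Therefore
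$$b^2\sum_c(q_c')^2/q_c=\sum_cq_c(d_c-b')^2$$
is integrable. Approximating $\sqrt{q_c}$ by $\sqrt{q_c+\delta}$ shows that $\{b\ne0\}\subseteq O_t(x)$. So $b\in\mathcal B_t$, and $d=Ab$ on $\{b\neq0\}$. On $\{b=0\}$ we have $D_c=0$ a.e., and hence $q_cd_c=0=b'$ a.e.

The condition $D_c=q_c\sum_{c'}D_{c'}$ is preserved under $L^2$ limits, so the range is closed. ∎

**Lemma A.2.** *Let $\xi=\xi(Y_1,X)$. Let $\lambda(y,G,X)$ be bounded and vanish unless $G\in\mathcal A\subseteq\mathcal G$. Suppose that $\mathbb E[\lambda(\xi,G,X)\mid Y_1,X]=0$, and that $\xi$ has a density given $S$ on $\{G\in\mathcal A\}$. For $\Delta=\Delta(Y_1,X)$, put*
$$B(\Delta)=\int_\xi^{\xi+\Delta}\lambda(y,G,X)\,dy,\qquad\|\Delta\|_{\mathcal A}^2=\mathbb E[\Delta^21\{G\in\mathcal A\}].$$

*(i) $\mathbb EB(\Delta)=o(\|\Delta\|_{\mathcal A})$ as $\|\Delta\|_{\mathcal A}\to0$.*

*(ii) If the $\Delta_\epsilon$ are uniformly bounded, $\|\Delta_\epsilon\|_{\mathcal A}=O(\epsilon)$ and $H(P_\epsilon,P)=O(\epsilon)$, then $\mathbb E_\epsilon B(\Delta_\epsilon)=o(\epsilon)$.*

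**Proof.** (i) We have $\mathbb EB=\mathbb E[\Delta R]$, where $R=\Delta^{-1}\int_\xi^{\xi+\Delta}\{\lambda(y)-\lambda(\xi)\}dy$ is bounded. Almost surely $\xi$ is a Lebesgue point of $\lambda(\cdot,G,X)$. So $R\to0$ in probability, and hence in $L^2$. Apply the Cauchy–Schwarz inequality.

(ii) We have $|(\mathbb E_\epsilon-\mathbb E)B|\le H(P_\epsilon,P)(2\mathbb E_\epsilon B^2+2\mathbb EB^2)^{1/2}$. Both second moments tend to zero, because $B$ is bounded, $\mathbb EB^2\to0$, and $P_\epsilon\to P$ in total variation. Now use (i). ∎

**Proof of Theorem 3.2.**

*Part 1: the two sets in (a) agree.* The moment $Z_{c,t}(w)$ equals $L\phi$, where $\phi_t(u,c',x)$ is the centered version of $\int_0^uw(1\{c'=c\}-q_c)\,dv$ and the other components are zero. Put $d=(L^*\sigma)_t$. Integration by parts gives
$$\mathbb E[\sigma Z_{c,t}(w)]=-\mathbb E\Big[C_t\int_0^1w\Big(D_c-q_c\sum_{c'}D_{c'}\Big)du\Big].\tag{A.2}$$
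By Lemma A.1, $\sigma\perp\mathcal N$ if and only if $L^*\sigma\in A\mathcal B$.

*Part 2: every score is orthogonal to $\mathcal N$.* Let $P_\epsilon\in\mathcal P$ be a path with score $\sigma$, any valid trend $\gamma^\epsilon_t$, and pool distribution functions $F_t^\epsilon,F_t^{0,\epsilon}$. Put
$$\tau(x)=\sup_y|F_t^\epsilon-F_t|+\sup_y|F_t^{0,\epsilon}-F_t^0| .$$
By the triangle inequality, the root mean square Hellinger distance between two conditional laws is at most twice the distance between the joint laws. Hence $\mathbb E[C_t\tau(X)^2]=O(\epsilon^2)$. Lemma 2.1, applied to $P_\epsilon$, gives
$$|F_t(\gamma_t^\epsilon(y,x)\mid x)-F_t^0(y\mid x)|\le\tau(x).\tag{A.3}$$

Take $\xi=U_t^0$, $\lambda=C_tw(G_c-q_c)$, $\mathcal A=\mathcal C_t$ and $\Delta=F_t(\gamma_t^\epsilon(Y_1,X)\mid X)-U_t^0$. Under $P_\epsilon$, the variables $U_t$ and $\xi+\Delta$ have the same law given $S$ on the pool. By (A.3) and Lemma A.2,
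$$\mathbb E_\epsilon Z_{c,t}(w)=\mathbb E_\epsilon B(\Delta)=o(\epsilon).$$
Since $Z_{c,t}(w)$ is bounded, the left side equals $\epsilon\,\mathbb E[\sigma Z_{c,t}(w)]+o(\epsilon)$. Thus $\sigma\perp\mathcal N$.

*Part 3: every mean-zero $\sigma$ with $L^*\sigma=Ab$ is a score.* By Theorem 3.1, it suffices to construct cell paths that satisfy the model and have scores $m_t$. On the period-$t$ pool, write $m_1$ as a function of $(U_t^0,G,X)$ and $m_t$ as a function of $(U_t,G,X)$. As functions of $(u,c,x)$, they satisfy $m_t=m_1+(Ab)_t$.

The set of attainable vectors of cell scores is closed: given a convergent sequence, use its $j$th path on $(\epsilon_{j+1},\epsilon_j]$, with $\epsilon_j\downarrow0$ fast enough. We may therefore replace $m_1$ by a bounded $a\in\mathcal H_1$, and each $b_t$ by an approximation, as follows.

Let $E_k=\{x:\int(b'^2+Ib^2)du\le k\}$. For $x\in E_k$, we have $|b(u)-b(v)|\le\sqrt{k|u-v|}$. The open $1/(4k^3)$-neighborhood of the support of $b^{(k)}$ therefore lies in $J=\{u:|b|>1/(2k)\}$, and $\int_JI\,du\le4k^3$. Let $\tilde b$ be $1_{E_k}(x)$ times a mollification of $b^{(k)}$ in $u$, with radius $\delta<1/(8k^3)$. By dominated convergence, $\tilde b\to b$ in $\mathcal B_t$ as $\delta\to0$ and then $k\to\infty$.

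For fixed $k$ and $\delta$, both $\tilde b$ and $\tilde b'$ are bounded uniformly in $x$. So $\chi_\epsilon(u)=u+\epsilon\tilde b(u,x)$ is an increasing diffeomorphism of $[0,1]$ for small $\epsilon$. Define
$$\mu_1^\epsilon=(1+\epsilon a)\mu_1,\qquad\gamma_t^\epsilon=Q_t\circ\chi_\epsilon^{-1}\circ F_t^0,$$
and let $\mu_t^\epsilon$ be the image of $\mu_1^\epsilon$ under $\gamma_t^\epsilon$ on the pool. These cells are atomless, because $Q_t$ is strictly increasing. They satisfy the model by construction.

It remains to compute the score. Let $\xi_c=\sqrt{q_c}$, and let $\mathcal U_\epsilon f=\sqrt{\chi_\epsilon'}\,f\circ\chi_\epsilon$. This is an isometry of $L^2(0,1)$ that converges strongly to the identity. Given $X$ and the pool, the root density of $(U_t,G)$ under the new cells is $\mathcal U_\epsilon(\xi_c\sqrt{1+\epsilon a})$. For small $\epsilon$, its difference quotient equals
$$\mathcal U_\epsilon\Big(\xi_c\frac{\sqrt{1+\epsilon a}-1}{\epsilon}\Big)+\frac{\sqrt{\chi_\epsilon'}-1}{\epsilon}\,\xi_c\circ\chi_\epsilon+\tilde b\int_0^1(\xi_c'1_J)\circ\chi_{r\epsilon}\,dr .$$
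For each $x$, this converges in $L^2(0,1)$ to
$$\tfrac12\xi_ca+\tfrac12\tilde b'\xi_c+\tilde b\xi_c'=\tfrac12\xi_c\{a+(A\tilde b)_c\}.$$
Its norm is bounded uniformly in $x$, so the convergence also holds after integration over $x$. The period-$t$ score is thus $a+A\tilde b$. This proves (a).

*Part 4: $\psi$ is a gradient.* Return to the path of Part 2. Take $\xi=\gamma_t(Y_1,X)$, $\lambda=G_g-C_t\nu$, $\mathcal A=\mathcal C_t\cup\{g\}$ and $\Delta=(\gamma_t^\epsilon-\gamma_t)(Y_1,X)$. Applying Assumption CiC under $P_\epsilon$ gives
$$\pi_g\mathbb E_\epsilon\psi=P_\epsilon(G=g)(\theta_\epsilon-\theta)+\mathbb E_\epsilon B(\Delta).$$

On the pool, (A.3) and Assumption O give $|\Delta|\le M\tau$ whenever $\gamma^\epsilon_t(Y_1,X)$ lies in the support of $F_t(\cdot\mid X)$. The exceptional event has the same $P_\epsilon$-probability as the $P$-null event that $C_t=1$ and $Y_t$ is outside that support. This probability is at most $H(P_\epsilon,P)^2$. The $P$-probability of the exceptional event is therefore at most $4H(P_\epsilon,P)^2$.

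Since $\Delta$ is bounded, $\mathbb E[C_t\Delta^2]=O(\epsilon^2)$. By overlap, $\mathbb E[G_g\Delta^2]\le M\,\mathbb E[C_t\Delta^2]$. Lemma A.2 now gives $\mathbb E_\epsilon B(\Delta)=o(\epsilon)$. As $\psi$ is bounded, $\theta_\epsilon-\theta=\epsilon\,\mathbb E[\psi\sigma]+o(\epsilon)$. Parts 2 and 4 do not use Assumption ND.

*Part 5: the projection.* The operator $L\Omega^{-1}L^*$ projects onto the range of $L$. By (a), the tangent set is the orthogonal sum of the mean-zero part of $\ker L^*$ and the range of $L\Omega^{-1}A$. The Gram operator of $L\Omega^{-1}A$ is $\mathcal I$. Projecting $\psi$ onto the two summands gives (3.1).

If the trends are known, then $\mathbb E_\epsilon L\phi=0$ for all bounded $\phi$, so every score lies in $\ker L^*$. Part 3 with $b=0$ gives the converse. Hence $\psi_{or}$ is the EIF of that submodel.

Finally, write $\psi=\psi_0+L\phi^0$. Here $\psi_0=G_g\{Y_t-\gamma_t(Y_1,X)-\theta\}/\pi_g$, and the only nonzero component of $\phi^0$ is the centered version of
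$$\phi_t^0(u)=-\pi_g^{-1}\int_0^u\nu(Q_t(v))\,Q_t'(v)\,dv .$$
Then $\psi_{or}=\psi_0-L\Omega^{-1}L^*\psi_0$. Multiplication by $G_g$ commutes with $L$, $L^*$ and $\Omega^{-1}$, so $\psi_{or}$ vanishes outside cohort $g$. ∎

**Proof of Theorem 3.3.** By (3.1), $V_{\rm eff}=V_{or}$ if and only if $e=0$. Use $\psi=\psi_0+L\phi^0$ and $\sum_cq_c(Ab)_c=b'$, and integrate by parts. This gives
$$\langle e,b\rangle=\mathbb E[\psi_0\,L\Omega^{-1}Ab]+\pi_g^{-1}\mathbb E[G_g\,Q_t'(U_t^0\mid X)\,b_t(U_t^0,X)].\tag{A.4}$$
The first term is zero whenever $Ab$ vanishes on cohort $g$. Also $Q_t'>0$ a.e., because $F_t$ and $Q_t$ are both absolutely continuous.

Suppose the probability in the theorem is positive. Then there are a rational interval $J$, an integer $k$ and a Borel set $E$ with two properties. First, $J\subseteq O_t(x)$ and $\int_JI_t\le k$ for $x\in E$. Second, $P(G=g,U_t^0\in J,X\in E)>0$. Take $b_t=1_E(x)\operatorname{dist}(u,J^c)$, with the other components zero. Since $g\notin\mathcal C_t$, the first term of (A.4) is zero. The second is positive, so $e\ne0$.

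Now suppose the probability is zero, and fix $b\in\mathcal B$. The second term of (A.4) is zero. It remains to show that $d=(Ab)_s$ vanishes on cohort $g$ whenever $g\in\mathcal C_s$. In a staggered design, such an $s$ has $\mathcal C_t\subseteq\mathcal C_s$. Regard $d$ as a function of $(Y_1,G,X)$, and put
$$\rho_c=P(G=c\mid Y_1,X),\qquad\bar D_c=\mathbb E[d\,G_c1\{Y_1\le y\}\mid X]\big|_{y=Y_1}.$$
The criterion of Lemma A.1 says that, for some $\zeta(Y_1,X)$, we have $\bar D_c=\rho_c\zeta$ a.s. on the period-$s$ pool for all $c\in\mathcal C_s$.

The smaller pool $\mathcal C_t$ inherits this criterion. The restriction of $d$ to it therefore equals $A\tilde b$ for some $\tilde b\in\mathcal B_t$. On cohort $g$,
$$P(C_t=1\mid X)\,\tilde b(U_t^0,X)=\sum_{c\in\mathcal C_t}\bar D_c=\zeta\,P(C_t=1\mid Y_1,X).$$
The left side is a.s. zero by hypothesis, and the last factor is positive by overlap. So $\zeta=0$ a.s. on cohort $g$, which means $\rho_g\zeta=0$ a.s. Hence $\bar D_g=0$ on the period-$s$ pool, and $d$ vanishes on cohort $g$. Thus $e=0$. ∎

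**Proof of Corollary 3.1.** Assumption ND holds with $\kappa=1-\rho$, and $\Omega$ is $2(1-\rho)$ times the identity. Also $L^*\psi_0=0$, so $\psi_{or}=\psi_0$. By (A.4), $\langle e,b\rangle=\int fQ_2'b\,du$. Substitute these into
$$\langle e,\mathcal I^{-1}e\rangle=\sup_b\{2\langle e,b\rangle-\langle b,\mathcal Ib\rangle\}$$
and rescale $b$ to obtain the formula. Treating the pool as a single cohort gives $I_2=0$ and $\mathbb{EIF}=\psi$. This is the influence function of the pooled estimator, as shown in the proof of Theorem 4.2.

For the last claim, let the pool's outcomes and cohort $g$'s baseline outcome be uniform on $(0,1)$. Let $Y_2=Y_1+1$ in cohort $g$, so that $V_{or}=0$. Take two comparison cohorts with shares $\frac12\{1\pm k^{-1/2}\sin(2\pi ku)\}$, $k\ge2$.

The two-by-two influence functions are $-(G_c/\pi_C)\int_{Y_1}^{Y_2}du/q_c$. They are orthogonal, and each variance tends to $(1-\rho)/(3\pi_C)$ as $k\to\infty$. Their best affine combination thus has limiting variance $(1-\rho)/(6\pi_C)$.

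On the other hand, $I_2\ge4\pi^2k\cos^2(2\pi ku)$. Write $1=2\cos^2(2\pi ku)-\cos(4\pi ku)$, and integrate the second term by parts. This gives
$$\Big|\int b\Big|\le\frac{(\int I_2b^2)^{1/2}}{\pi\sqrt k}+\frac{(\int b'^2)^{1/2}}{4\pi k}.$$
Hence $\mathcal E=\sup_b(\int b)^2/\int(b'^2+I_2b^2)\le1/k\to0$. ∎

For the estimators, write $\|f\|_h^2=\mathbb E_hf^2$, and write $\|f\|$ for the $L^2(P)$ norm.

**Lemma A.3.** *Let $\psi$ be bounded, $K\to\infty$ and $K^6/n\to0$. Suppose that on each half*

*(i) $\tilde\theta_h-\theta=\mathbb E_h\psi+o_p(n^{-1/2})$ and $\|\hat\psi-\psi\|_h=o_p(1)$;*

*(ii) $K\max_{j\le K}\{\sqrt n\,|\mathbb E_h(\hat Z_j-Z_j)|+\|\hat Z_j-Z_j\|_h\}=o_p(1)$.*

*Then the adjusted estimator is asymptotically linear with influence function $\mathbb{EIF}=\psi-\Pi(\psi\mid\mathcal N)$, and $\hat V$ is consistent.*

**Proof.** By (A.2) and uniqueness of Fourier transforms, a function orthogonal to all $Z_j$ is orthogonal to $\mathcal N$. So the $Z_j$ span a dense subspace of $\mathcal N$, and $\min_{|\beta|_1\le K}\|\psi-\beta'Z\|^2\to V_{\rm eff}$.

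Since $|Z_j|\le1$, Chebyshev's inequality bounds the largest error among the sample second moments of $(\psi,Z)$ by $O_p(K/\sqrt n)$. Therefore
$$\sup_{|\beta|_1\le K}|(\mathbb E_h-\mathbb E)(\psi-\beta'Z)^2|=O_p(K^3/\sqrt n)=o_p(1).$$
Together with (i) and (ii), this gives $\|\hat\psi-\beta'\hat Z\|_h=\|\psi-\beta'Z\|+o_p(1)$ uniformly over $|\beta|_1\le K$. It follows that $\|\psi-\hat\beta_h'Z\|^2\to V_{\rm eff}$ and $\hat V\to V_{\rm eff}$ in probability. By Pythagoras' theorem, $\|\psi-\hat\beta_h'Z-\mathbb{EIF}\|=o_p(1)$.

By (i) and (ii) again,
$$\tilde\theta_h-\hat\beta_{3-h}'\mathbb E_h\hat Z-\theta=\mathbb E_h(\psi-\hat\beta_{3-h}'Z)+o_p(n^{-1/2}).$$
The vector $\hat\beta_{3-h}$ is independent of half $h$, and $\mathbb EZ=0$. The conditional Chebyshev inequality therefore lets us replace $\psi-\hat\beta_{3-h}'Z$ by $\mathbb{EIF}$. ∎

**Proof of Theorem 4.1.** We verify the conditions of Lemma A.3, conditioning on each training fold. For a placebo moment in period $s$, let $\hat\lambda(u)=C_sw_j(u,X)\{G_c-\hat q_c(u,X)\}$. This function is bounded and $(\ell_n+\pi K)$-Lipschitz. We have
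$$\hat Z_j=\int_{U^0}^{U}\hat\lambda+\int_U^{\hat U}\hat\lambda-\int_{U^0}^{\hat U^0}\hat\lambda .$$

The first term has mean zero by (2.1). It differs from $Z_j$ by at most $C_s\int_0^1|\hat q_c-q_c|du$.

The second term equals $\hat\lambda(U)(\hat U-U)$, up to $C_s(\ell_n+\pi K)(\hat U-U)^2$. Since $\mathbb E[G_c\mid Y_s,X,C_s=1]=q_c(U,X)$, its mean is $O_p(a_nr_n+K\ell_na_n^2)$, uniformly in $j$. The third term is handled in the same way.

The differences $\hat Z_j-Z_j$ have a common envelope with $L^2$ norm $O_p(a_n+r_n)$. By Chebyshev's inequality, the largest of their centered sample means is $O_p(\sqrt{K/n}\,(a_n+r_n))$. Assumption R now gives (ii).

For (i), let $\hat\lambda=G_g-C_t\hat\nu$ and write
$$\int_{\hat\gamma}^{Y_t}\hat\lambda=\int_\gamma^{Y_t}\hat\lambda-\int_\gamma^{\hat\gamma}\hat\lambda .$$
The first term has mean $\pi_g\theta$. It differs from its true counterpart by at most $MC_t\int|\hat\nu-\nu|\,dF_t$. The second has mean
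$$\mathbb E[C_t(\nu-\hat\nu)(\gamma)\,(\hat\gamma-\gamma)]+O_p(\ell_na_n^2)=o_p(n^{-1/2}).$$
By overlap, the total $L^2$ error is $O_p(a_n+r_n)$, and (i) follows. The efficiency statements follow from Theorem 3.2 and the delta method. ∎

**Proof of Theorem 4.2.** We again verify the conditions of Lemma A.3. All empirical distribution functions below have uniform error $O_p(n^{-1/2})$.

*Condition (i).* The values of $\hat\gamma$ lie in the support of $F_t$, and $|F_t\circ\hat\gamma-F_t^0|=O_p(n^{-1/2})$ uniformly. By Assumption O, $\hat\gamma-\gamma=O_p(n^{-1/2})$ uniformly on $\{F_t^0>0\}$.

The map $\hat\gamma$ sends the pool's baseline outcomes bijectively to its period-$t$ outcomes. Therefore $\mathbb E_h[C_t\int_{\hat\gamma(Y_1)}^{Y_t}v(y)dy]=0$ for *every* bounded $v$. In particular, we may compute $\tilde\theta_h$ with the true $\nu$ in place of $\hat\nu$. With $B$ as in Part 4 above,
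$$(\mathbb E_hG_g)(\tilde\theta_h-\theta)=\pi_g\mathbb E_h\psi-\mathbb E_hB(\hat\gamma-\gamma).$$

Lemma A.2(i) gives $\mathbb EB(\hat\gamma-\gamma)=o_p(n^{-1/2})$. Next, $B(\hat\gamma-\gamma)$ is a sum of four uniformly bounded monotone functions of $Y_1$, each multiplied by $G_g$ or $C_t$. Such functions form a Donsker class. Since $\|B(\hat\gamma-\gamma)\|=o_p(1)$, we get $(\mathbb E_h-\mathbb E)B(\hat\gamma-\gamma)=o_p(n^{-1/2})$ (van der Vaart, 1998, Example 19.11 and Lemma 19.24). This proves the expansion in (i).

Let $r=\nu\circ Q_t$, and let $r_K$ be its bin averages. The baseline ranks of cohort $g$ have a bounded density, so $\sup|\hat r-r_K|=O_p(K/\sqrt n)$. The points $u$ and $\hat F_t(Q_t(u))$ fall in the same bin outside a set of measure $O_p(K/\sqrt n)$. Also $r_K\to r$ in $L^1$, and $Q_t'\le M$. Hence $\int|\hat\nu-\nu|dy=o_p(1)$ over the support of $F_t$. This gives $\|\hat\psi-\psi\|_h=o_p(1)$.

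*Condition (ii).* Fix a placebo moment, and condition on pool membership. The pool has $N\asymp n$ units with probability tending to one. Put
$$\Phi(u)=\int_0^uw_j\,dv,\qquad\Lambda(u)=\int_0^uw_jq_c\,dv .$$
The empirical ranks in both periods are permutations of $\{1/N,\dots,1\}$, so the $\hat q_c$ terms cancel in the sum over the pool:
$$\sum_i\hat Z_{ij}=\sum_iG_{ci}\{\Phi(\hat U_i)-\Phi(\hat U_i^0)\}.$$
A Taylor expansion gives, uniformly in $j\le K$,
$$\frac1N\sum_iG_{ci}\{\Phi(\hat U_i)-\Phi(U_i)\}=\frac1{N^2}\sum_{i,l}G_{ci}w_j(U_i)(1\{U_l\le U_i\}-U_i)+O_p(K/n).$$

The kernel of this double sum is bounded by one. It has conditional mean zero given unit $i$, and conditional mean $\int_0^1\Lambda\,du-\Lambda(U_l)$ given unit $l$. By the Hoeffding decomposition, the double sum equals $\int_0^1\Lambda\,du-N^{-1}\sum_l\Lambda(U_l)$, up to an error of order $1/N$ in $L^2$. By (2.1), the same expansion holds for the baseline ranks, with the same constant. Subtracting the two gives
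$$\max_{j\le K}|\mathbb E_h(\hat Z_j-Z_j)|=O_p(K/n).$$

Finally, $\int_0^{\hat U_l^0}\hat q_c\,dv=N^{-1}\sum_iG_{ci}1\{U_i^0\le U_l^0\}$ for each pool unit $l$. It follows that $\sup_u|\int_0^u(\hat q_c-q_c)dv|=O_p(n^{-1/2})$. Integrating by parts against $w_j$ gives $\max_{i,j}|\hat Z_{ij}-Z_{ij}|=O_p(K/\sqrt n)$. The expression in (ii) is thus $O_p(K^2/\sqrt n)=o_p(1)$. ∎
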